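\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\XX}{\mathbb X}
\newcommand{\BX}{{\mathbf X}}
\newcommand{\BW}{{\mathbf W}}
\newcommand{\MA}{\mathcal A}
\newcommand{\MV}{{\mathcal V}}
\newcommand{\MF}{\mathfrak F}
\newcommand{\MG}{\mathfrak G}
\newcommand{\CC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
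\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Rough SDEs, time change and pathwise control]{Rough SDEs, a time
change and a short proof of the pathwise control theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz, L\^e and Zhang proved that the value of a pathwise stochastic control
problem is the value of a controlled rough SDE evaluated at the noise, whether
or not the controls may see that noise. We give a short proof under the same
assumptions. A deterministic time change turns the basic stability estimate
for rough SDEs into one of It\^o type, so that the state depends continuously
on a control ranging in a separable space. Joint measurability and equality of
the values both follow, without stochastic calculus with parameters and
without covering rough path space. The same continuity gives the rough and the
stochastic dynamic programming principle.
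\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B$ be a Brownian motion and $W$ an independent noise, and let a control
$\eta$ act on a state $Y$ through
\begin{equation}\label{eq:intro}
dY_t=b(t,Y_t,\eta_t)\,dt+\sigma(t,Y_t,\eta_t)\,dB_t+f(t,Y_t)\,dW_t,
\qquad Y_s=y.
\end{equation}
In \emph{pathwise stochastic control} the cost is the conditional expectation
of $g(Y_T)$ given the whole path of $W$. Such problems go back to
Davis--Burstein \cite{DB92} and Lions--Souganidis \cite{LS98}. There are two
extreme classes of controls: $\MA^1$, whose members ignore $W$, and $\MA^2$,
whose members may use all of $W$, including its future. Let $\MV^1\ge\MV^2$ be
the corresponding essential infima of the cost. For Brownian $W$,
Buckdahn--Ma \cite{BM07} showed by a flow transformation that knowing the
future of $W$ does not lower the value.

Friz--L\^e--Zhang \cite{FLZ24} replace $W$ by a deterministic rough path
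$\BX$. Then \eqref{eq:intro} becomes a rough stochastic differential equation
(RSDE) in the sense of Friz--Hocquet--L\^e \cite{FHL21}, with a deterministic
value $\MV(s,y;\BX)$. Their main result \cite[Theorem 7.4]{FLZ24} states that,
for any random rough path $\BW$ independent of $B$,
\begin{equation}\label{eq:main}
\MV(s,y;\BW)=\MV^1(s,y)=\MV^2(s,y)\qquad\text{a.s.},
\end{equation}
and that the left-hand side has an explicit modulus of continuity. Versions
for affine rough coefficients with unbounded data, and for path-dependent
coefficients, have since been given in \cite{HZ25} and
\cite[Theorem 3.8]{BDFF26}.

Most of the work behind \eqref{eq:main} goes into making $Y$ jointly
measurable in $(t,\omega,\BX)$ when $\eta\in\MA^2$. In \cite{FLZ24} one goes
back into the construction of RSDE solutions and selects measurable versions
of the Lebesgue, It\^o and rough integrals at each Picard step, and then of
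the limit, using results of Stricker--Yor \cite{SY78}; see also \cite{FLZ25}.
The identity itself is then obtained by partitioning rough path space and
choosing a nearly optimal control on each cell.

We replace both arguments by one fact: \emph{the state is a continuous
function of $(\eta,\BX)$, for a separable pseudometric on the controls.} The
stability estimate of \cite{FHL21} does not give this as it stands. It
measures a change in $(b,\sigma)$ uniformly in time, and the controls are in
general not separable for that distance. However, slowing down the clock where
the change is large converts the supremum over time into an $L^2$ norm, and it
increases no H\"older norm (Proposition \ref{prop:clock}). The consequences
are as follows.
\begin{itemize}
\item For $\eta\in\MA^2$, the solution is a continuous function of a Borel
function of $\BX$. No integral depending on a parameter has to be examined.
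\item One dense sequence of controls computes $\MV(s,y;\BX)$ for all
$(s,y,\BX)$. Identity \eqref{eq:main} then reduces to Fubini's theorem.
\item Rough path space need not be separable.
\item Dynamic programming has to be checked only for controls that see the
past through a countable partition, so no pseudo-Markov property is needed.
\end{itemize}
The main result is Theorem \ref{thm:main}. Its proof does not use
Sections \ref{sec:dpp} and \ref{sec:sdpp}, which recover the two dynamic
programming principles (DPPs) of \cite{FLZ24}. The only input from rough
analysis is the well-posedness and stability theorem of \cite{FHL21}, which is
also the starting point of \cite{FLZ24}. No result proved in \cite{FLZ24} is
used. We do not reprove its selection theorem for random, $\BX$-dependent $f$,
a generality that plays no part in \eqref{eq:main}.

\medskip
\noindent\emph{Related ideas.} Passing between variation and H\"older bounds
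by reparametrisation is standard in rough path theory \cite{FV10}. RSDE
solutions with different controls are compared in \cite{FHTZ26}, for the
maximum principle, through new $p$-variation estimates for linearised
equations. Reduction to a countable set of controls is classical for It\^o
diffusions \cite{Kry80}. So is the passage from a measurable family of
equivalence classes to a jointly measurable function
\cite[IV.30]{DM78}, which is combined with continuity in $\BX$ in
\cite{FSZZ26} to treat rough backward SDEs. Proposition \ref{prop:reg} and the
Fubini identity \eqref{eq:fubini} are argued as in \cite{FLZ24}.

\section{Preliminaries and notation}

Fix $T>0$ and exponents $\alpha\in(\frac13,\frac12]$, $\beta\in(0,\alpha]$,
$\gamma\in(\frac1\alpha,3]$ with $\alpha+\beta>\frac12$ and
$\alpha+(\gamma-1)\beta>1$. States and noises are finite-dimensional. We write
$\delta Z_{u,v}=Z_v-Z_u$ and
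$|R|_\kappa=\sup_{u<v}|R_{u,v}|/(v-u)^\kappa$. The space
$\mathcal C_b^\gamma$ is the usual Lipschitz space of order $\gamma$, and
$|\cdot|_\infty$ is the supremum norm in the space variable. The norm of
$L^2(\PP)$ is $\|\cdot\|_2$. The continuous adapted processes on a given
interval with
\[
\|Y\|_{\Sp}:=\big\|\sup\nolimits_t|Y_t|\big\|_2<\infty
\]
form the space $\Sp$.

Throughout, $\CC$ is an arbitrary set of $\alpha$-H\"older rough paths
$\BX=(X,\XX)$ on $[0,T]$, not necessarily geometric \cite{FH20}. It carries
the distance
\[
\rho_\alpha(\BX,\bar\BX)=|\delta X-\delta\bar X|_\alpha
+|\XX-\bar\XX|_{2\alpha}
\]
and the Borel $\sigma$-field $\mathfrak C$. In \cite[Theorem 7.4]{FLZ24},
$\CC$ is the Polish space $\CC^{0,\alpha}_T$.

\section{RSDEs and their stability}

\subsection{Review of well-posedness}

On a filtered probability space with a Brownian motion $B$, and on a compact
interval $I$ with left endpoint $s$, consider
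\begin{equation}\label{eq:rsde}
dY_t=b_t(Y_t)\,dt+\sigma_t(Y_t)\,dB_t+(f_t,f'_t)(Y_t)\,d\BX_t,
\qquad Y_s=\xi\in L^2(\MF_s).
\end{equation}
Put $c=(b,\sigma)$. We say that the data are \emph{bounded by $K$} if
$|\delta X|_\alpha+|\XX|_{2\alpha}\le K$ and the following hold.
\begin{enumerate}
\item[(a)] The field $c$ is progressive,\footnote{As in the control problem of
\cite{FLZ24}, we mean jointly in $((t,\omega),y)$, whereas \cite{FHL21} views
$c$ as a process with values in a function space. The two notions agree for
fields constant in $y$. Proposition \ref{prop:clock} for such fields extends
Theorem \ref{thm:fhl} to all others by the usual contraction and Gronwall
arguments for It\^o equations.} bounded by $K$ and $K$-Lipschitz in $y$.
\item[(b)] The pair $(f,f')$ is a deterministic measurable path in
$\mathcal C_b^\gamma\times\mathcal C_b^{\gamma-1}$ of norm at most $K$. For
$u<v$, $\varphi\in\{f,Df,D^2f,f',Df'\}$ and
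$R_{u,v}=\delta f_{u,v}-f'_u\delta X_{u,v}$,
\[
|\delta\varphi_{u,v}|_\infty\le K(v-u)^\beta,\qquad
|R_{u,v}|_\infty+|DR_{u,v}|_\infty\le K(v-u)^{2\beta}.
\]
\end{enumerate}
Condition (b) spells out the hypotheses
$(f,f')\in\mathbf D_X^{2\beta}\mathcal C_b^\gamma$ and
$(Df,Df')\in\mathbf D_X^{2\beta}\mathcal C_b^{\gamma-1}$ of \cite{FLZ24}. If
$f'=0$, it does not involve $\BX$.

\begin{definition}[{$L_{2,\infty}$-solutions, \cite[Definition 4.2]{FHL21}}]
\label{def:sol}
For a continuous adapted process $Y$ with $Y_s=\xi$, put $Z=f(Y)$,
$Z'=((Df)f+f')(Y)$ and
\[
Y^\natural_{u,v}=\delta Y_{u,v}-\int_u^v b_r(Y_r)\,dr
-\int_u^v\sigma_r(Y_r)\,dB_r-Z_u\delta X_{u,v}-Z'_u\XX_{u,v}.
\]
Write $h=v-u$ and $\E_u=\E[\,\cdot\,|\MF_u]$. Then $Y$ \emph{solves}
\eqref{eq:rsde} if, with deterministic bounds uniform in $u$,
\begin{gather*}
\E_u|\delta Z_{u,v}|^2=O(h^{2\kappa}),\qquad
\E_u|\delta Z'_{u,v}|^2=O(h^{2\kappa'}),\\
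\E_u[\delta Z_{u,v}-Z'_u\delta X_{u,v}]=O(h^{\kappa+\kappa'}),\qquad
\E_u|Y^\natural_{u,v}|^2=o(h),\qquad \E_uY^\natural_{u,v}=o(h),
\end{gather*}
for some $\kappa,\kappa'\in(0,1]$ with
$\alpha+\min(\alpha,\kappa)>\max(\frac12,1-\kappa')$.
\end{definition}

Note that $c$ enters only through the process $c_t(Y_t)$, and that a solution
remains a solution on every subinterval. We quote the following from
\cite[Proposition 4.5, Theorems 4.6 and 4.9]{FHL21}; it is also reviewed in
\cite[Section 3]{FLZ24}.

\begin{theorem}[Friz--Hocquet--L\^e]\label{thm:fhl}
Let $|I|\le T+1$ and let the data be bounded by $K$. Then \eqref{eq:rsde} has
a unique solution $Y$. It lies in $\Sp$, and
\begin{equation}\label{eq:apriori}
\|\delta Y_{u,v}\|_2\le C(v-u)^\alpha .
\end{equation}
Let $\bar Y$ be the solution from $\bar\xi$ for data $(\bar c,f,f',\bar\BX)$,
also bounded by $K$, and suppose that $f'=0$ or $\bar\BX=\BX$. Then
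\begin{multline}\label{eq:stab}
\|Y-\bar Y\|_{\Sp}
+\sup_{u<v}\frac{\|\delta(Y-\bar Y)_{u,v}\|_2}{(v-u)^\alpha}\\
\le C\Big(\|\xi-\bar\xi\|_2+\rho_\alpha(\BX,\bar\BX)
+\sup_{t\in I}\big\||c_t-\bar c_t|_\infty\big\|_2\Big).
\end{multline}
\end{theorem}

Here and below, $C$ depends only on $K$, $T$, the exponents and the
dimensions. (The constant for length $T+1$ serves for shorter intervals:
prolong them with $c=0$ and with $\BX,f,f',Y$ stopped.)

\subsection{Stability of It\^o type via a time change}

\begin{proposition}\label{prop:clock}
In the setting of Theorem \ref{thm:fhl}, let $I\subset[0,T]$ and put
$e_t=\bar c_t(\bar Y_t)-c_t(\bar Y_t)$. Then
\begin{equation}\label{eq:ito}
\|Y-\bar Y\|_{\Sp}\le C\bigg(\|\xi-\bar\xi\|_2+\rho_\alpha(\BX,\bar\BX)
+\Big(\E\int_I|e_t|^2\,dt\Big)^{1/2}\bigg).
\end{equation}
\end{proposition}

\begin{proof}
The fields $\bar c_t(\cdot)$ and $c_t(\cdot)+e_t$ agree along $\bar Y$. We may
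therefore assume that $\bar c=c+e$, at the price of replacing $K$ by $3K$.
Take any $\eps>(\E\int_I|e_t|^2dt)^{1/2}$ and define a deterministic clock by
\[
m_t=1+\eps^{-2}\|e_t\|_2^2,\qquad \tau(t)=\int_s^t m_r\,dr .
\]
The interval $\tau(I)$ has length at most $T+1$, and $\theta=\tau^{-1}$ is
$1$-Lipschitz because $m\ge1$. By L\'evy's theorem,
$\hat B_u=\int_s^{\theta(u)}\sqrt{m_r}\,dB_r$ is an
$(\MF_{\theta(u)})$-Brownian motion. For bounded progressive $H$, a change of
variables \cite[Section V.1]{RY99} gives
\[
\int_s^{\theta(u)}H_r\,dr=\int_0^u\Big(\frac Hm\Big)_{\theta(w)}dw,\qquad
\int_s^{\theta(u)}H_r\,dB_r
=\int_0^u\Big(\frac H{\sqrt m}\Big)_{\theta(w)}d\hat B_w .
\]
Consider the RSDE on $\tau(I)$ driven by $\hat B$, with data
\[
\Big(\frac bm,\frac\sigma{\sqrt m}\Big)_{\theta(u)},\qquad
(f,f')_{\theta(u)},\qquad
\big(X_{\theta(u)},\XX_{\theta(u),\theta(v)}\big).
\]
For this equation and the process $Y_{\theta(\cdot)}$, each quantity in
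Definition \ref{def:sol} at $(u,v)$ equals the original quantity at
$(\theta(u),\theta(v))$. Since $\theta(v)-\theta(u)\le v-u$, the process
$Y_{\theta(\cdot)}$ is a solution. The same holds for
$\bar Y_{\theta(\cdot)}$ with the barred data. By the same inequality and
$m\ge1$, the new data are bounded by $3K$, and the distance between the two
rough paths has not increased.

At time $\tau(t)$ the two new fields differ by at most $|e_t|/\sqrt{m_t}$,
uniformly in space, and $\|e_t\|_2/\sqrt{m_t}\le\eps$ for every $t$. Hence
\eqref{eq:stab} gives
\[
\|Y-\bar Y\|_{\Sp}=\|Y_{\theta(\cdot)}-\bar Y_{\theta(\cdot)}\|_{\Sp}
\le C\big(\|\xi-\bar\xi\|_2+\rho_\alpha(\BX,\bar\BX)+\eps\big),
\]
with $C$ independent of $\eps$. Take the infimum over $\eps$.
\end{proof}

\section{Continuity and measurability for controlled RSDEs}

\subsection{Setup and assumptions}

Let $(\Omega',(\MF'_t),\PP')$ be Wiener space, with canonical process $B$,
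augmented filtration and optional $\sigma$-field $\mathfrak O'$. Let $A$ be a
Polish space and $\MA$ the set of optional $A$-valued processes. The following
is in force from now on.

\begin{assumption}\label{ass}
The function $c=(b,\sigma)$ of $(t,y,a)$ is bounded, Borel, and Lipschitz in
$y$ uniformly in $(t,a)$. The function $g$ is bounded and has a concave
modulus of continuity $\lambda$. The pair $(f,f')$ satisfies (b) for some $K$,
and $f'=0$ unless $\CC$ consists of a single rough path.
\end{assumption}

The case $f'=0$ is the setting of \cite[Theorem 7.4]{FLZ24}. The case of a
single rough path is included to cover the rough DPP for general $(f,f')$. No
continuity of $c$ in $t$ or $a$ is assumed.

For $\eta\in\MA$, let $Y^{s,\xi,\eta,\BX}$ be the solution of \eqref{eq:rsde}
on $[s,T]$ with $c_t=c(t,\cdot,\eta_t)$. We compare controls through the
fields they produce:
\[
d_s(\eta,\zeta)^2=\E'\int_s^T\!\!\int
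|c(t,z,\eta_t)-c(t,z,\zeta_t)|^2\exp(-|z|)\,dz\,dt .
\]
This pseudometric is pulled back from a separable $L^2$ space. Hence
$(\MA,d_s)$ and all its subsets are separable.

\subsection{Dependence on the control and the rough path}

\begin{lemma}\label{lem:cont}
For fixed $s$ and $\xi$, the map $(\eta,\BX)\mapsto Y^{s,\xi,\eta,\BX}$ is
continuous from $(\MA,d_s)\times\CC$ to $\Sp$.
\end{lemma}

\begin{proof}
Let $(\eta^k,\BX^k)\to(\eta,\BX)$ and $\bar Y=Y^{s,\xi,\eta,\BX}$. It suffices
to prove convergence along a subsequence. Choose one such that, for almost
every $(t,\omega')$, we have $c(t,z,\eta^k_t)\to c(t,z,\eta_t)$ for almost
every $z$. By the uniform Lipschitz bound this holds for every $z$, in
particular for $z=\bar Y_t(\omega')$. Now apply \eqref{eq:ito} and bounded
convergence.
\end{proof}

Let $\MA^2$ be the set of $\mathfrak O'\otimes\mathfrak C$-measurable maps
$\eta:[0,T]\times\Omega'\times\CC\to A$, and write $\eta(\BX)\in\MA$ for the
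section at $\BX$. The subset $\MA^1$ of maps that do not depend on $\BX$ is
identified with $\MA$.

\begin{proposition}\label{prop:meas}
For $\eta\in\MA^2$ and fixed $(s,y)$, there is an
$\mathfrak O'\otimes\mathfrak C$-measurable map $\tilde Y^\eta$ whose section
at every $\BX$ is indistinguishable from $\Phi(\BX):=Y^{s,y,\eta(\BX),\BX}$.
\end{proposition}

\begin{proof}
By Fubini's theorem, $\BX\mapsto d_s(\eta(\BX),\zeta)$ is Borel for every
$\zeta\in\MA$. As $\MA$ is separable, each open subset of $\MA\times\CC$ is a
countable union of products of a ball and an open set. Thus
$\BX\mapsto(\eta(\BX),\BX)$ is Borel, and by Lemma \ref{lem:cont} so is
$\Phi:\CC\to\Sp$.

The space $\Sp\subset L^2(\Omega';C([s,T]))$ has a dense sequence $(S^n)$. The
indices
\[
n_k(\BX)=\min\{n:\|\Phi(\BX)-S^n\|_{\Sp}<2^{-k}\}
\]
are Borel, so $S^{n_k(\BX)}_t(\omega')$ is
$\mathfrak O'\otimes\mathfrak C$-measurable. Let $\tilde Y^\eta$ be its limit
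in $k$ where that exists, and $0$ elsewhere. For fixed $\BX$ the errors are
summable in $\Sp$, so $S^{n_k(\BX)}\to\Phi(\BX)$ uniformly in time, almost
surely.
\end{proof}

\section{Rough stochastic control}

The cost and the \emph{rough value function} are
\[
J(s,y,\eta;\BX)=\E' g\big(Y_T^{s,y,\eta,\BX}\big),\qquad
\MV(s,y;\BX)=\inf_{\eta\in\MA}J(s,y,\eta;\BX).
\]
Fix a $d_0$-dense sequence $(\eta^n)$ in $\MA$. Since $d_s\le d_0$ and $J$ is
$d_s$-continuous in $\eta$ by Lemma \ref{lem:cont},
\begin{equation}\label{eq:count}
\MV(s,y;\BX)=\inf_n J(s,y,\eta^n;\BX)\qquad\text{for all }s,y,\BX .
\end{equation}

\subsection{Regularity of the value}

\begin{proposition}\label{prop:reg}
If $s\le t$ and the data for $\BX,\bar\BX\in\CC$ are bounded by $K$, then
\[
|\MV(s,y;\BX)-\MV(t,\bar y;\bar\BX)|\le
C\lambda\big(|y-\bar y|+(t-s)^\alpha
+(T-t)^\alpha\rho_\alpha(\BX,\bar\BX)\big).
\]
\end{proposition}

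\begin{proof}
Fix $\eta\in\MA$, and let $Y=Y^{s,y,\eta,\BX}$ and
$\bar Y=Y^{t,\bar y,\eta,\bar\BX}$. By \eqref{eq:apriori}, and by
\eqref{eq:stab} on $[t,T]$,
\begin{align*}
\|Y_t-\bar y\|_2&\le|y-\bar y|+C(t-s)^\alpha,\\
\|Y_T-\bar Y_T\|_2&\le\|Y_t-\bar y\|_2
+C(T-t)^\alpha\big(\|Y_t-\bar y\|_2+\rho_\alpha(\BX,\bar\BX)\big).
\end{align*}
By Jensen's inequality the two costs differ by at most
$\lambda(\|Y_T-\bar Y_T\|_2)$. The bounds do not depend on $\eta$, and
$\lambda(Cr)\le C\lambda(r)$ for $C\ge1$.
\end{proof}

\subsection{Rough dynamic programming}\label{sec:dpp}

The next result is \cite[Theorem 5.7]{FLZ24}; for running costs see
Remark \ref{rem:running}.

\begin{theorem}[Rough DPP]\label{thm:dpp}
For $0\le s\le t\le T$, every $y$ and every $\BX\in\CC$,
\[
\MV(s,y;\BX)=\inf_{\eta\in\MA}\E'\,\MV\big(t,Y_t^{s,y,\eta,\BX};\BX\big).
\]
\end{theorem}

\begin{proof}
We drop $\BX$ from the notation. By uniqueness, $Y^{s,y,\eta}_t$ depends only
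on the control before $t$, and on $[t,T]$ the process $Y^{s,y,\eta}$ is the
solution started from this value. Controls can be concatenated at $t$, so it
is enough to prove
\begin{equation}\label{eq:xi}
\inf_{\eta\in\MA}\E' g\big(Y_T^{t,\xi,\eta}\big)=\E'\,\MV(t,\xi),
\qquad\xi\in L^2(\MF'_t).
\end{equation}
Both sides are continuous in $\xi$ by \eqref{eq:stab}, so we assume that $\xi$
takes finitely many values.

Let $\MG_r=\sigma(B_{u\vee t}-B_t:u\le r)$, and let $(\zeta^n)$ be
$d_t$-dense among the $(\MG_r)$-predictable controls. Every
$\MF'_t$-measurable random index $N$ gives a control $\zeta^N$ on $[t,T]$.

\emph{Step 1: the controls $\zeta^N$ are $d_t$-dense in $\MA$.} Let
$\eta\in\MA$ and $\eps>0$. After a change on a $dr\otimes\PP'$-null set,
$\eta$ is predictable for the uncompleted filtration of $B$. As in
\cite{CTT16}, freeze the past: for $w\in\Omega'$ put
\[
\eta^w(\omega')=\eta(w*\omega'),\qquad
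w*\omega'=w_{\cdot\wedge t}+\omega'_{\cdot\vee t}-\omega'_t .
\]
Each $\eta^w$ is $(\MG_r)$-predictable, and
$N(w)=\min\{n:d_t(\eta^w,\zeta^n)<\eps\}$ is a Borel function of
$w_{\cdot\wedge t}$. The path $w*\omega'$ has law $\PP'$ under
$\PP'\otimes\PP'$, and $\zeta^N(w*\omega')=\zeta^{N(w)}(\omega')$. Therefore
\[
d_t(\eta,\zeta^N)^2=\int d_t\big(\eta^w,\zeta^{N(w)}\big)^2\,\PP'(dw)
\le\eps^2 .
\]

\emph{Step 2: the cost of $\zeta^N$.} Solve the equation with deterministic
initial value $z$ and control $\zeta^n$ in the augmentation of
$(\MG_r)_{r\ge t}$. Adjoining the independent $\sigma$-field $\MF'_t$ changes
none of the conditional expectations in Definition \ref{def:sol}. So this
solution is $Y^{t,z,\zeta^n}$, which is thus independent of $\MF'_t$.
Conditioning $\PP'$ on a non-null event $F=\{\xi=z,N=n\}\in\MF'_t$ also
preserves the conditional expectations, and $B$ remains Brownian after $t$.
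Uniqueness under $\PP'(\cdot\,|F)$ gives $Y^{t,\xi,\zeta^N}=Y^{t,z,\zeta^n}$
on $F$. With $j_n(z)=J(t,z,\zeta^n)$, we obtain
$\E' g(Y_T^{t,\xi,\zeta^N})=\E' j_N(\xi)$.

By the two steps and Lemma \ref{lem:cont}, the left-hand side of
\eqref{eq:xi} equals
\[
\inf_N\E' j_N(\xi)=\E'\inf_n j_n(\xi),
\]
where for ``$\le$'' we choose $N$ as a function of $\xi$. For constant $\xi$
this says that $\inf_nj_n=\MV(t,\cdot)$, and \eqref{eq:xi} follows.
\end{proof}

\begin{remark}\label{rem:running}
A running cost $\ell(t,y,a)$ with the same properties as $b$ is covered, here
and below, by the usual extra coordinate $z$ with drift $\ell$. Take the
terminal cost $g(y)+\chi(z)$, where $\chi$ truncates at $\pm T\sup|\ell|$. For
$|z|\le t\sup|\ell|$, the value of the enlarged problem at $(t,y,z)$ is $z$
plus the value at $(t,y)$ of the problem with running cost.
\end{remark}

\section{Pathwise stochastic control with rough path noise}

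\subsection{Equality of the value functions}

Let $\BW$ be a $(\CC,\mathfrak C)$-valued random variable on a second
probability space $(\Omega'',\PP'')$. We work on $\Omega'\times\Omega''$ under
$\PP'\otimes\PP''$ and write $\omega=(\omega',\omega'')$. For $\eta\in\MA^2$,
Proposition \ref{prop:meas} provides the measurable process
$\bar Y^{s,y,\eta}_t(\omega)=\tilde Y^\eta_t(\omega',\BW(\omega''))$. Put
\[
\bar\MV(s,y)=\MV(s,y;\BW),\qquad
\MV^i(s,y)=\essinf_{\eta\in\MA^i}
\E\big[g(\bar Y_T^{s,y,\eta})\,\big|\,\BW\big],\quad i=1,2.
\]

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the field $\bar\MV$ is a continuous modification
of $\MV^1$ and of $\MV^2$. More precisely, for each $(s,y)$,
\[
\bar\MV(s,y)=\MV^1(s,y)=\MV^2(s,y)\qquad\text{a.s.},
\]
and for every $\omega$ and all $s,t,y,\bar y$,
\[
|\bar\MV(s,y)-\bar\MV(t,\bar y)|
\le C_{\BW}\,\lambda\big(|t-s|^\alpha+|y-\bar y|\big).
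\]
The finite constant $C_\BW$ depends on $\omega$ only through the rough path
norm of $\BW$.
\end{theorem}

\begin{remark}
For $\CC=\CC^{0,\alpha}_T$ this is \cite[Theorem 7.4]{FLZ24}. Every class of
controls between $\MA^1$ and $\MA^2$, such as the causal ones, gives the same
value. The proof shows that the countable class $\{\eta^n\}$ does too, and
this class depends only on $(b,\sigma)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The modulus is Proposition \ref{prop:reg} with $\BX=\bar\BX=\BW(\omega'')$.
For $\eta\in\MA^2$, joint measurability of $\tilde Y^\eta$ and Fubini's
theorem give
\begin{equation}\label{eq:fubini}
\E\big[g(\bar Y_T^{s,y,\eta})\,\big|\,\BW\big]
=J(s,y,\eta(\BX);\BX)\big|_{\BX=\BW}\qquad\text{a.s.}
\end{equation}
The right-hand side is at least $\bar\MV(s,y)$, because $\eta(\BX)\in\MA$.
Using $\{\eta^n\}\subset\MA^1\subset\MA^2$ and \eqref{eq:count}, we conclude
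that almost surely
\[
\bar\MV(s,y)\le\MV^2(s,y)\le\MV^1(s,y)
\le\inf_nJ(s,y,\eta^n;\BW)=\bar\MV(s,y).\qedhere
\]
\end{proof}

\subsection{Stochastic dynamic programming}\label{sec:sdpp}

Finally we recover \cite[Theorem 7.6]{FLZ24}.

\begin{theorem}[Stochastic DPP]
For $0\le s\le t\le T$, every $y$ and $i=1,2$,
\[
\bar\MV(s,y)=\essinf_{\eta\in\MA^i}
\E\big[\bar\MV(t,\bar Y_t^{s,y,\eta})\,\big|\,\BW\big]\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
The function $\MV(t,\cdot\,;\cdot)$ is bounded, and it is continuous by
Proposition \ref{prop:reg}. Replace $J$ by
$\E'\,\MV(t,Y_t^{s,y,\eta,\BX};\BX)$. This is continuous in $\eta$ by
Lemma \ref{lem:cont}, and its infimum over $\MA$ is $\MV(s,y;\BX)$ by
Theorem \ref{thm:dpp}. So \eqref{eq:count} still holds, and so does
\eqref{eq:fubini} with $\bar\MV(t,\bar Y^{s,y,\eta}_t)$ in place of
$g(\bar Y^{s,y,\eta}_T)$. The chain of inequalities in the previous proof now
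gives the claim.
\end{proof}

\end{document}
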